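\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sreg}{\Sigma_{\rm reg}}
\newcommand{\Href}{H_{\rm ref}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\begin{document}

\title{Singularities of the Hamiltonian $\zeta$-function for an\\ inverse-square potential of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the singularities of the $\zeta$-function of every self-adjoint extension of $-\Delta+g\,r^{-2}+W$, on the half-line or in $\mathbb R^D\setminus\{0\}$, for a smooth confining $W$. No restriction is placed on the size or sign of $g$, so the spectrum may be unbounded from below. The singularities always form a discrete set, and the $\zeta$-function is meromorphic if and only if no function in the domain has a logarithmic leading term. On the half-line with $g<-1/4$ there are infinitely many non-real poles, whose residues determine $g$, the extension and the Taylor series of $W$. For the potential $g\,x^{-2}+x^2$ with $-1/4<g<3/4$, we prove that at most finitely many of the expected non-integer poles can cancel.
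\end{abstract}

\section{Introduction}

Spectral $\zeta$-functions give a meaning to determinants and vacuum energies by analytic continuation \cite{Hawking}. One therefore needs to know that the continuation exists and where it is singular. For a Laplace-type operator with smooth coefficients on a closed $D$-dimensional manifold it is meromorphic, with poles among the points $(D-j)/2$, $j=0,1,\dots$ \cite{Seeley}.

An inverse-square potential changes this picture. Falomir, Pisani and Wipf \cite{FPW} studied the self-adjoint extensions (SAE) of $-d^2/dx^2+g\,x^{-2}+x^2$ on the half-line, for $0\le g<3/4$. With $\nu=\sqrt{g+1/4}$, they found contributions to poles at $s=-N\nu-2n$, for $N\ge1$ and $n\ge0$, with residues depending on the extension. Related terms appear in the work of Mooers on cones \cite{Mooers}.

Kirsten and Loya \cite{KL} extended the analysis of this operator to all $g\ge-1/4$, finding branch points at $g=-1/4$. Falomir and Pisani \cite{FP} obtained the relative heat trace expansion for $0<\nu<1$ with an analytic potential in place of $x^2$. Kirsten, Loya and Park \cite{KLP} classified the singularities for all SAE of operators equal to $-\partial_r^2+G/r^2$ near a conical point, provided that $G\ge-1/4$. Recent work on singular Sturm--Liouville operators \cite{FPS} also assumes a lower bound.

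Below the threshold $-1/4$, every SAE has eigenvalues tending geometrically to $-\infty$ \cite{Case}. The closest result covering this range is due to Gil, Krainer and Mendoza \cite{GKM2}. For general cone operators on compact manifolds, they expand the resolvent trace in powers of $\lambda$, with coefficients that are rational functions of $\log\lambda$ and of several oscillating factors $\lambda^{i\mu_j}$. Such a rational function can have a dense set of frequencies, so this form of the expansion does not by itself continue the $\zeta$-function.

\medskip

Here we remove the lower bound on the coupling, together with the need to separate variables. We show in Theorem \ref{main} that self-adjointness forces all the frequencies to have the same sign. As a result the $\zeta$-function of every SAE has a discrete set of singularities, and it has none in one open half-plane. We also decide, from the boundary condition alone, when it is meromorphic. In the setting of \cite{KLP} this criterion is a geometric form of what their algorithm computes.

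For one particle on the half-line we then ask which of the allowed poles are present. Theorem \ref{one} shows that for generic $W$ they are, and that their residues determine the Taylor series of $W$. An inverse result of a related kind, based on a localized resolvent trace, is in \cite{Pliakis}. Theorem \ref{osc} treats $W=x^2$, where the formulas of \cite{FPW} leave open whether the residues vanish.

Two ideas are borrowed. Following the boundary condition under the dilation flow comes from \cite{GKM2}. Expanding the logarithm of a polynomial with no zeros in a polydisc, in order to get one-sided frequencies, is the mechanism used by Kurasov and Sarnak \cite{KS} to construct crystalline measures. We also use the trace expansion of \cite{GKM1} for a dilation-invariant domain.

\medskip

Section \ref{s:H} describes the SAE, and Section \ref{s:def} the deficiency subspaces at high energy. In Section \ref{s:spec} we analyze the function whose zeros give the spectrum. Section \ref{s:int} contains an integral representation of the $\zeta$-function, and Section \ref{s:pole} the main theorem. The half-line results are in Section \ref{s:part} and the conclusions in Section \ref{s:con}. The Appendix deals with a reference extension.

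\section{The Hamiltonian and its self-adjoint extensions}\label{s:H}

We consider
\begin{equation}
H=-\Delta+\frac{g}{r^2}+W
\end{equation}
on smooth functions with compact support away from $r=0$, in either of two settings:
\begin{itemize}
\item $D=1$. The functions are defined for $r>0$ and take values in a finite-dimensional space, and $g$ is any Hermitian matrix.
\item $D\ge2$. The functions are scalar on $\mathbb R^D\setminus\{0\}$, $r=|x|$, and $g$ is any smooth real function on the unit sphere.
\end{itemize}
The potential $W$ is Hermitian and smooth up to $r=0$ in polar coordinates. For large $r$ it is scalar and has an expansion $W\sim\sum_{j\ge0}w_j\,r^{p-j}$, which may be differentiated. Here $p>0$, the $w_j$ are smooth functions of the angles, and $w_0>0$.

After multiplying functions by $r^{(D-1)/2}$ we have $H=-\partial_r^2+G/r^2+W$. Here $G=g$ for $D=1$, and $G=-\Delta_{S^{D-1}}+g+(D-1)(D-3)/4$ otherwise. Take an orthonormal basis with $Ge_j=(\nu_j^2-1/4)e_j$, where $\nu_j\ge0$ or $\nu_j=i\sigma_j$ with $\sigma_j>0$. Only finitely many of these channels, say $j=1,\dots,d$, have $\nu_j^2<1$. We call them \emph{subcritical} if $0<\nu_j<1$, \emph{critical} if $\nu_j=0$ and \emph{supercritical} if $\nu_j=i\sigma_j$. We put $\sigma=\sum\sigma_j$.

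Since $W$ is bounded near the origin and the potential is bounded below at infinity, the extension theory is that of a direct sum of Bessel operators \cite{BDG,DR}. For $u\in\mathcal D(H^\dagger)$ and $j\le d$,
\begin{equation}
(e_j,u(r))=a_j\,r^{1/2-\nu_j}+b_j\,r^{1/2+\nu_j}+O(r^{3/2}),
\end{equation}
with $r^{1/2-\nu_j}$ replaced by $-r^{1/2}\log r$ in a critical channel. The boundary value $[u]=(a,b)\in E=\mathbb C^{2d}$ is continuous in the graph norm and identifies $E$ with $\mathcal D(H^\dagger)/\mathcal D(\overline H)$. Integration by parts gives $\Im(u,H^\dagger u)=Q([u])$, where
\begin{equation}\label{Q}
Q(a,b)=\sum_{\rm sub}2\nu_j\Im(\bar a_jb_j)+\sum_{\rm crit}\Im(\bar a_jb_j)+\sum_{\rm super}\sigma_j\left(|b_j|^2-|a_j|^2\right).
\end{equation}
The SAE are the restrictions $H_L$ defined by $[u]\in L$, where $L$ is a \emph{null subspace}, that is, a $d$-dimensional subspace on which $Q$ vanishes. To each $L$ we attach the integer
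\begin{equation}\label{q}
q=\dim\left\{(a_j)_{j\ {\rm critical}}\;:\;(a,b)\in L,\ a_i=0\ \text{for all subcritical } i\right\}.
\end{equation}
Thus $q>0$ exactly when some function in the domain has $r^{1/2}\log r$ as its most singular term.

We will see that $H_L$ has discrete spectrum. For large $\Re s$, summing over eigenvalues with multiplicity, set
\begin{equation}
\zeta_+(s)=\sum_{\lambda>0}\lambda^{-s},\qquad \zeta_-(s)=\sum_{\lambda<0}|\lambda|^{-s},\qquad \zeta(s)=\zeta_+(s)+e^{i\pi s}\zeta_-(s).
\end{equation}
So $\zeta(s)=\Tr H_L^{-s}$, with zero modes omitted and with $\arg\lambda=-\pi$ for $\lambda<0$.

Two sets will describe the singularities. The first is
\begin{equation}
\Sreg=\left\{\frac{D-l}{2}+\frac{D-j}{p}\;:\;j,l=0,1,2,\dots\right\}.
\end{equation}
The second is the additive semigroup $\cS$, containing $0$, generated by $1/2$, by $\nu_j/2$ for $j\le d$, and by $|\nu_i-\nu_j|/2$ for subcritical $i,j$. It is discrete, being finitely generated inside the closed first quadrant.

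Finally, dilations act on $E$ through the group $U_t$, $t\in\mathbb C$, given by
\begin{equation}
U_t(a_j,b_j)=\left(e^{-\nu_jt/2}a_j,\;e^{\nu_jt/2}b_j\right)\quad(\nu_j\ne0),\qquad
U_t(a_j,b_j)=\left(a_j,\;b_j-ta_j/2\right)\quad(\nu_j=0).
\end{equation}
It has determinant one, and it preserves $Q$ for real $t$.

\section{Deficiency subspaces at high energy}\label{s:def}

We work in the sector $\cZ=\{|\arg z|\le3\pi/4,\ |z|\ge z_0\}$, with $z_0$ large, and write $k=\sqrt z$ and $t=\log z$. All estimates hold in a slightly wider sector, so they can be differentiated in $z$. We will use the following interior estimate for elliptic equations with a parameter.

\medskip\noindent
(L) If $(H+z)u=0$ in a shell $0<r_1<r<r_2$, then every Sobolev norm of $u$ in a smaller shell is $O(|z|^{-\infty})\|u\|$.
\medskip

Let $\Href$ be the extension defined by $a=0$. It is not self-adjoint when $\sigma>0$. The Appendix proves the following.

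\begin{proposition}\label{ref}
For $z\in\cZ$ the inverse $R(z)=(\Href+z)^{-1}$ exists and has norm $O(1/|z|)$. For every large integer $m$ the operator $R(z)^m$ is trace class, and
\[
\frac{\Gamma(m)}{\Gamma(s)\Gamma(m-s)}\int_{-iz_0}^{-i\infty}z^{m-1-s}\Tr R(z)^m\,dz
\]
continues from $D/2+D/p<\Re s<m$ to a meromorphic function on $\Re s<m$, with poles in $\Sreg$.
\end{proposition}

Let $\sK_j$ and $\sI_j$ be the boundary values of $\sqrt r\,K_{\nu_j}(r)e_j$ and $\sqrt r\,I_{\nu_j}(r)e_j$. In the $j$-th channel,
\begin{equation}\label{KI}
\sK_j=\left(2^{\nu_j-1}\Gamma(\nu_j),\;2^{-\nu_j-1}\Gamma(-\nu_j)\right),\qquad
\sI_j=\left(0,\;2^{-\nu_j}/\Gamma(1+\nu_j)\right),
\end{equation}
except that $\sK_j=(1,\log2-\gamma_E)$ if $\nu_j=0$, with $\gamma_E$ Euler's constant. Replacing $r$ by $kr$ inside the Bessel functions applies $U_t$ to these vectors.

\begin{lemma}\label{weyl}
For $z\in\cZ$, the space ${\rm Ker}(H^\dagger+z)$ has a basis $\psi_1,\dots,\psi_d$ with
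\begin{equation}\label{Theta}
[\psi_j]=U_t\Big(\sK_j+\sum_{i\le d}\Theta_{ij}(z)\,\sI_i\Big),\qquad
\Theta(z)\sim\sum_{l\ge2}\Theta^{(l)}z^{-l/2}.
\end{equation}
The matrices $\Theta^{(l)}$ depend on $W$ only through its Taylor series at $r=0$.
\end{lemma}

\begin{proof}
For $W=0$, the resolvent $R_0(z)$ of the extension $a=0$ is the direct sum of the kernels $\sqrt{rr'}\,I_{\nu_j}(kr_<)K_{\nu_j}(kr_>)$ \cite{BDG}. Its norm is $O(1/|z|)$. This follows from positivity in the channels with real $\nu_j$, and from Schur's test in the finitely many others. For $|z|=1$ it is also bounded on $L^2(e^{\varepsilon r}dr)$ for all small $\varepsilon\ge0$, by the Combes--Thomas argument \cite{CT} with a weight that is constant near $r=0$.

Put $\phi_j=\sqrt r\,K_{\nu_j}(kr)e_j$ and $\langle\phi_j,f\rangle=\int_0^\infty\sqrt r\,K_{\nu_j}(kr)(e_j,f(r))\,dr$. The kernel shows that $[R_0f]=\sum_i\langle\phi_i,f\rangle\,U_t\sI_i$. Let $\chi$ be a radial cutoff equal to $1$ near the origin, and let $W_c$ be a compactly supported cutoff of $W$ that equals $W$ near ${\rm supp}\,\chi$. Then
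\[
\psi_j^c=\phi_j-R_0(1+W_cR_0)^{-1}W_c\,\phi_j
\]
solves the equation with potential $W_c$. Its boundary value has the form (\ref{Theta}), with
\begin{equation}\label{born}
\Theta^c_{ij}=-\sum_{l\ge0}(-1)^l\langle\phi_i,W_c(R_0W_c)^l\phi_j\rangle .
\end{equation}
Rescale $r$ by $|k|$. The $l$-th term becomes $|z|^{-l-1}$ times the same expression at $|z|=1$, with $W_c(r/|k|)$ in place of $W_c$. Replacing this potential by its Taylor polynomial of degree $J-1$ gives an error $O(|k|^{-J}r^J)$. The powers of $r$ are absorbed by the exponential decay of $\phi_j$ and the weighted bounds on $R_0$. Each Taylor term is holomorphic and homogeneous in $z$, hence a constant times a power of $z^{-1/2}$. This gives the expansion for $\Theta^c$.

Now set $\psi_j=\chi\psi_j^c-R(z)[-\Delta,\chi]\psi_j^c$, which lies in ${\rm Ker}(H^\dagger+z)$. By (L), the second term is $O(|z|^{-\infty})$ in the graph norm, and it has $a=0$. So $\Theta-\Theta^c=O(|z|^{-\infty})$. The $\psi_j$ form a basis because $\Href+z$ is invertible, which makes $u\mapsto a$ a bijection from the kernel onto $\mathbb C^d$.
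\end{proof}

\section{The spectrum}\label{s:spec}

Define $\Psi(z):\mathbb C^d\to{\rm Ker}(H^\dagger+z)$ and the matrix $M(z)$ by $[\Psi(z)c]=(c,M(z)c)$. Write $L=\{\mathcal Aa+\mathcal Bb=0\}$ and
\begin{equation}
F(z)=\det\left(\mathcal A+\mathcal BM(z)\right).
\end{equation}
Imposing the boundary condition on $Rf+\Psi c$ gives Krein's formula,
\[
(H_L+z)^{-1}=R-\Psi(\mathcal A+\mathcal BM)^{-1}\mathcal B\,bR,
\]
where $b$ denotes the map $u\mapsto b$. We have $\partial_z\Psi=-R\Psi$, and so $\partial_zM=-bR\Psi$. Therefore
\begin{equation}\label{krein}
\Tr\left[(H_L+z)^{-1}-R(z)\right]=\partial_z\log F(z).
\end{equation}
It follows that $(H_L+z)^{-m}$ is trace class for large $m$, so the spectrum is discrete. Taking residues in (\ref{krein}), the zeros of $F$ in $\cZ$ are the points $-\lambda\in\cZ$, with the multiplicities of the eigenvalues $\lambda$.

\subsection{The leading part of $F$}

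Factor $U_t=U_t'U_t''$, where $U'_t$ acts on the subcritical channels and $U''_t$ on the others. The group $U'_{-t}$ is diagonal, with real exponents $0$ and $\pm\nu_j/2$, which we call weights. The subcritical $a_j$ have positive weight.

By Gaussian elimination, $L$ has a basis $v_1,\dots,v_d$ whose components $v_i^0$ of highest weight are linearly independent. These components span $L_0=\lim_{t\to+\infty}U'_{-t}L$, which is again a null subspace. Put $\omega=\bigwedge v_i$ and $\omega_0=\bigwedge v_i^0$. A positive difference of two weights lies in $\cS$, so for some real $\theta$
\begin{equation}\label{flow}
U'_{-t}\,\omega=e^{\theta t}\Big(\omega_0+\sum_{0<\rho\in\cS}e^{-\rho t}\omega_\rho\Big),\qquad U'_{-t}\,\omega_0=e^{\theta t}\omega_0 .
\end{equation}
The sum is finite, and it runs over real $\rho$.

Identify $\bigwedge^{2d}E$ with $\mathbb C$. By Lemma \ref{weyl}, and since $\det U_t=1$,
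\[
F(z)={\rm const}\cdot z^{\sum_{j\le d}\nu_j/2}\;\big(U_{-t}\,\omega\big)\wedge\bigwedge_{j\le d}\Big(\sK_j+\sum_i\Theta_{ij}\sI_i\Big).
\]
For supercritical $j$ let $\xi_j(t)=e^{-i\sigma_jt/2}$. On $\bigwedge^dE$, the operator $(\prod\xi_j)\,U''_{-t}$ is a polynomial in $\xi$ and $t$. Hence, for some real $\theta'$,
\begin{equation}\label{FP}
F(e^t)={\rm const}\cdot e^{(\theta'+i\sigma)t}P(t),\qquad
P(t)\sim\sum_{\rho\in\cS\cap\mathbb R}e^{-\rho t}P_\rho(\xi(t),t),
\end{equation}
as $\Re t\to+\infty$ in $|\Im t|\le3\pi/4$, where the $P_\rho$ are polynomials. The leading one is $P_0(\xi,t)=\cP(\xi^2,t)$, where $\xi^2=(\xi_j^2)_j$ and
\begin{equation}\label{cP}
\cP(y,t)=\omega_0\wedge\bigwedge_{j\le d}\mathsf Y_j,\qquad
\mathsf Y_j=\begin{cases}
\sK_j&\text{(subcritical)},\\
U_t\sK_j&\text{(critical)},\\
\left(2^{\nu_j-1}\Gamma(\nu_j)\,y_j,\;2^{-\nu_j-1}\Gamma(-\nu_j)\right)&\text{(supercritical)}.
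\end{cases}
\end{equation}

The next lemma is where self-adjointness enters.

\begin{lemma}\label{stable}
The polynomial $\cP(y,t)$ has no zeros with $\Im t<0$ and all $|y_j|<1$. Its degree in $t$ is $q$. If $\cP_q(y)$ is the coefficient of $t^q$, then neither $\cP_q(y)$ nor the polynomial $(\prod y_j)\,\cP_q(1/y)$ vanishes in the open unit polydisc.
\end{lemma}

\begin{proof}
By (\ref{flow}), $\omega_0$ is an eigenvector of $U'$. So replacing the subcritical $\mathsf Y_j$ by $U_{-i\pi/2}\sK_j$ multiplies $\cP$ by a nonzero constant. After this replacement, (\ref{Q}) and (\ref{KI}) show that $Q(\mathsf Y_j)$ is a positive multiple of
\[
\sin(\pi\nu_j/2),\qquad -\Im t,\qquad 1-|y_j|^2
\]
in the three types of channel. In the first case we used $\Gamma(-\nu_j)<0$. Different channels are $Q$-orthogonal. Thus for $\Im t<0$ and $|y_j|<1$, the $\mathsf Y_j$ span a space on which $Q$ is positive definite. Such a space meets $L_0$ only in $0$, so $\cP\ne0$.

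Let $q'$ be the degree of $\cP$ in $t$. As $t\to-i\infty$, the functions $t^{-q'}\cP(y,t)$ converge locally uniformly to $\cP_{q'}\not\equiv0$. By Hurwitz's theorem, $\cP_{q'}$ has no zeros in the polydisc. The same argument with $U_{i\pi/2}$, $\Im t>0$ and negative definite spaces applies to $(\prod y_j)\,\cP(1/y,t)$.

It remains to show that $q'=q$. The null subspaces form a compact set, and each is transverse to the fixed positive space spanned by the $U_{-i\pi/2}\sK_j$. Hence for real $t\to+\infty$
\[
\|U''_{-t}\,\omega_0\|\asymp\Big|U''_{-t}\,\omega_0\wedge\bigwedge_jU_{-i\pi/2}\sK_j\Big|
\asymp\left|P_0\big(\xi(t-i\pi/2),\,t-i\pi/2\big)\right|\asymp t^{q'} .
\]
For real $t$, the map $U''_{-t}$ is a unitary matrix times $1+t\mathcal N$. Here $\mathcal N(a_j,b_j)=(0,a_j/2)$ in the critical channels, and $\mathcal N=0$ in the others. If both $v$ and $\mathcal Nv$ lie in $L_0$, then
\[
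0=Q(v+i\mathcal Nv)=\tfrac12\sum_{\rm crit}|a_j|^2,
\]
so $\mathcal Nv=0$. Thus $\mathcal NL_0\cap L_0=0$, and the degree of $\bigwedge(v_i^0+t\mathcal Nv_i^0)$ equals the rank of $\mathcal N$ on $L_0$. The weight-zero part of $L_0$ consists of the weight-zero components of those $v\in L$ whose subcritical $a_i$ all vanish. So this rank is the number (\ref{q}).
\end{proof}

\subsection{The negative eigenvalues}

Put $h(t)=\cP_q(\xi(t)^2)$. By (\ref{FP}),
\begin{equation}\label{h}
t^{-q}P(t)=h(t)+O(1/|t|),\qquad |\Im t|\le3\pi/4 .
\end{equation}
By Lemma \ref{stable}, $h$ has a bounded logarithm on the line $\Im t=-\pi/2$, and $e^{i\sigma t}h$ has a bounded logarithm on the line $\Im t=\pi/2$.

The real translates of $t^{-q}P(t)$ form a normal family, none of whose limits vanishes identically. So every far enough unit interval of $\Re t$ contains a vertical segment joining the two lines on which the logarithmic derivative is uniformly bounded. Apply the argument principle to the resulting rectangles, and recall that the zeros of $F$ are real. We get
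\begin{equation}\label{count}
\#\{\text{eigenvalues in }(-\Lambda,0)\}=\frac{\sigma}{2\pi}\log\Lambda+O(1),\qquad\Lambda\to\infty .
\end{equation}
In particular, $\zeta_-$ converges for $\Re s>0$. A law of the same form holds for eigenvalues accumulating at $0$ when the inverse-square behavior is at infinity \cite{HM}.

\section{The integral representation for the $\zeta$-function}\label{s:int}

For real $\lambda\ne0$ and $0<\Re s<m$, with $\arg\lambda\in\{0,-\pi\}$,
\[
\lambda^{-s}=\frac{\Gamma(m)}{\Gamma(s)\Gamma(m-s)}\int_0^{-i\infty}z^{m-1-s}(\lambda+z)^{-m}\,dz .
\]
Take $m$ and $\Re s$ large, sum over the eigenvalues, and split the integral at $-iz_0$. The first part is holomorphic for $\Re s<m$. In the second part we may include the zero modes, since the pole they produce at $s=0$ is cancelled by $1/\Gamma(s)$. By (\ref{krein}),
\[
\Tr(H_L+z)^{-m}=\Tr R(z)^m+\frac{(-1)^{m-1}}{(m-1)!}\,\partial_z^m\log F(z).
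\]
We apply Proposition \ref{ref} to the first term and integrate the second by parts $m-1$ times. The boundary terms are entire, and we obtain
\begin{equation}\label{rep}
\zeta(s)=\zeta_{\rm reg}(s)+\frac{\sin\pi s}{\pi}\,J(s),\qquad
J(s)=\int_{t_0}^{t_0+\infty}e^{-st}\,\partial_t\log F(e^t)\,dt .
\end{equation}
Here $t_0=T-i\pi/2$ with $T=\log z_0$. Since $m$ is arbitrary, $\zeta_{\rm reg}$ is meromorphic in $\mathbb C$, with poles in $\Sreg$. The integral $J$ converges for $\Re s>0$.

With $\zeta^*(s)=\overline{\zeta(\bar s)}=\zeta_+(s)+e^{-i\pi s}\zeta_-(s)$, the two partial functions are recovered from
\begin{equation}\label{pm}
\zeta_-=\frac{\zeta-\zeta^*}{2i\sin\pi s},\qquad
\zeta_+=\frac{e^{i\pi s}\zeta^*-e^{-i\pi s}\zeta}{2i\sin\pi s}.
\end{equation}

\section{Pole structure of the $\zeta$-function}\label{s:pole}

On the line of integration, $|\xi_j|=e^{-\pi\sigma_j/4}$. For $T$ large, Lemma \ref{stable} gives $|P_0(\xi,t)|\ge c|t|^q$ on the set
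\begin{equation}\label{set}
|\xi_j|\le e^{-\pi\sigma_j/8},\qquad |t|\ge T-1 .
\end{equation}
We can therefore factor $P_0$ out of (\ref{FP}), expand the logarithm and differentiate:
\begin{equation}\label{logF}
\partial_t\log F(e^t)\sim\theta'+i\sigma+\sum_{\rho\in\cS\cap\mathbb R}e^{-\rho t}F_\rho(\xi(t),t).
\end{equation}
Each $F_\rho$ is a polynomial divided by a power of $P_0$. A remainder $O(e^{-\rho t})$ contributes to $J$ a function holomorphic for $\Re s>-\rho$. The other terms are covered by the following lemma.

\begin{lemma}\label{laplace}
Let $\Phi(\xi,t)=\sum_\mu\xi^\mu\Phi_\mu(t)$ be holomorphic and $O(|t|^C)$ on the set (\ref{set}), and put $\tau_\mu=\frac12\sum\mu_j\sigma_j$. On any disc, the function $\int_{t_0}^{t_0+\infty}e^{-st}\Phi(\xi(t),t)\,dt$ continues as a holomorphic function plus finitely many terms
\begin{equation}\label{terms}
\sum_lc_{\mu l}\frac{l!}{(s+i\tau_\mu)^{l+1}}+\cE_\mu(s+i\tau_\mu)\log(s+i\tau_\mu).
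\end{equation}
Here $\sum_lc_{\mu l}t^l$ is the polynomial part of $\Phi_\mu$ at infinity, and $\cE_\mu$ is the entire function
\[
\cE_\mu(s)=-\frac1{2\pi i}\oint_{|t|=T-1}\Phi_\mu(t)e^{-st}\,dt .
\]
\end{lemma}

\begin{proof}
We have $\xi(t)^\mu=e^{-i\tau_\mu t}$, and for any $\tau$ only finitely many $\mu$ satisfy $\tau_\mu\le\tau$. By Cauchy's inequalities, the sum of the remaining terms is $O(|t|^Ce^{\tau\Im t})$ in the quadrant $\Re t\ge T$, $\Im t\le-\pi/2$. For this sum we turn the path to $t_0-i[0,\infty)$. The resulting integral is holomorphic for $\Im s>-\tau$, and $\tau$ is arbitrary.

For a single term, shift $s$ by $i\tau_\mu$. The polynomial part of $\Phi_\mu$ gives the poles in (\ref{terms}), up to an entire function. The rest of $\Phi_\mu$ equals $\frac1{2\pi i}\oint\Phi_\mu(t')(t-t')^{-1}dt'$ over $|t'|=T-1$. Finally,
\[
\int_{t_0}^{t_0+\infty}\frac{e^{-st}}{t-t'}\,dt=-e^{-st'}\log s+\text{an entire function of }s,
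\]
uniformly in $t'$ on this circle.
\end{proof}

Thus $J$ has only poles and logarithmic singularities, at the points $-\rho-i\tau_\mu\in-\cS$. By (\ref{rep}) and (\ref{pm}) this continues $\zeta$ and $\zeta_\pm$. The denominators in (\ref{pm}) produce no poles at the positive integers, because $\zeta_-$ converges there.

\medskip

Next we decide when logarithms occur. If $q=0$, then $P_0$ does not depend on $t$. All the $F_\rho$ are then polynomials in $t$, and every $\cE_\mu$ vanishes.

If $q>0$, the coefficient of $\log s$ in $J$ comes only from $F_0(0,t)=\partial_t\cP(0,t)/\cP(0,t)$. It equals $-\sum_{j=1}^qe^{-st_j}$, where the $t_j$ are the zeros of $\cP(0,t)$. So $\zeta$ has a branch point at $s=0$. By (\ref{pm}), the coefficient of $\log s$ in $\zeta_+$ is
\[
-\frac1\pi\sum_{j=1}^qe^{-s\Re t_j}\sin\left(s(\pi+\Im t_j)\right).
\]
Lemma \ref{stable} gives $\Im t_j\ge0$, so this function has a nonzero derivative at $s=0$. Hence $\zeta_+$ also has a branch point there.

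\medskip

Finally, suppose that $\sigma>0$. Only $F_0$ contributes on the imaginary axis away from $0$, and $F_0(\xi(t),t)=h'(t)/h(t)+O(1/t)$. Write $h'/h=\sum_{\tau>0}c_\tau e^{-i\tau t}$ for $\Im t<0$. Then $J$ has the polar term $c_\tau/(s+i\tau)$ at $s=-i\tau$.

By Lemma \ref{stable}, the exponential sum $h$ contains both the frequency $0$ and the frequency $\sigma$. Hadamard's theorem then shows that $h$ has zeros. So $h'/h$ is not entire, and infinitely many $c_\tau$ are nonzero. Since $\zeta^*$ is regular for $\Im s<0$, these polar terms persist in $\zeta_\pm$.

We have proved our main result.

\begin{theorem}\label{main}
Let $H_L$ be any self-adjoint extension of $H$, and let $\Sigma=\Sreg\cup(-\cS)$.
\begin{enumerate}
\item[(i)] On every disc, $\zeta(s)$ continues as a meromorphic function with poles in $\Sigma$, plus finitely many terms $\cE(s)\log(s-s_0)$ with $\cE$ entire and $s_0\in-\cS$. In particular, its singularities form a discrete set, and $\zeta$ is holomorphic for $\Im s>0$. The functions $\zeta_\pm$ have the same form, with the complex conjugate points added.
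\item[(ii)] $\zeta$ is meromorphic in $\mathbb C$ if and only if $q=0$, and the same holds for $\zeta_+$. If $q=0$, then $\zeta_-$ is meromorphic too. If $q>0$, then $\zeta$ and $\zeta_+$ have a branch point at $s=0$.
\item[(iii)] If $G$ has an eigenvalue below $-1/4$, then each of $\zeta$, $\zeta_+$ and $\zeta_-$ has infinitely many singularities on the imaginary axis, whatever the extension. The negative eigenvalues satisfy (\ref{count}), so $s\,\zeta_-(s)\to\sigma/2\pi$ as $s\to0^+$.
\end{enumerate}
\end{theorem}

\section{Particular cases}\label{s:part}

\subsection{One particle on the half-line}

Let $D=1$, with scalar functions and $g=\nu^2-1/4$. If $g\ge3/4$, then $d=0$ and all poles lie in $\Sreg$. If $g=-1/4$, then $q=1$ for every SAE except the Friedrichs extension $a=0$.

In the remaining cases $0<\nu<1$ or $\nu=i\sigma$, and $q=0$. We write the boundary condition as
\begin{equation}
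b=\beta\,\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,a,
\end{equation}
where $\beta\in\mathbb R\cup\{\infty\}$ for real $\nu$, and $|\beta|=1$ for imaginary $\nu$. This agrees with the parameter of \cite{FPW}. With $X=z/4$, equations (\ref{KI}) and (\ref{Theta}) give
\[
M(z)=\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,X^\nu\left(1-\frac{2\sin\pi\nu}{\pi}\,\Theta(z)\right).
\]
The expansion of $\log M$ contributes only poles in $\Sreg$. This settles $\beta=0$ and $\beta=\infty$, which we exclude from now on. We can take $F=M(1-Y)$, where
\begin{equation}\label{Y}
Y=\frac{\beta\,\Gamma(-\nu)}{\Gamma(\nu)M}\sim\beta X^{-\nu}\exp\Big(\sum_{l\ge2}A_lX^{-l/2}\Big).
\end{equation}
If $W\sim\sum W_jr^j$ at the origin, then (\ref{born}) gives
\begin{equation}\label{Al}
A_l=-\frac{2^{1-l}\sin\pi\nu}{\pi}\left(\int_0^\infty r^{l-1}K_\nu(r)^2dr\right)W_{l-2}
+\text{a polynomial in }W_0,\dots,W_{l-4}.
\end{equation}
The function $K_\nu(r)$ is real for both real and imaginary $\nu$, so the coefficient of $W_{l-2}$ never vanishes. Define $c_l(N)$ by $\exp(N\sum A_lX^{-l/2})=\sum_{l\ge0}c_l(N)X^{-l/2}$.

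\begin{theorem}\label{one}
Let $g<3/4$, $g\ne-1/4$ and $\beta\ne0,\infty$. Outside $\Sreg$, the poles of $\zeta$ are simple and lie among the points $s=-\rho$ with $\rho=N\nu+l/2$, $N\ge1$, $l\ge0$, $l\ne1$. At these points
\begin{equation}\label{res}
\operatorname*{Res}_{s=-\rho}\zeta(s)=-\frac{4^\rho\rho\sin\pi\rho}{\pi}\sum_{N\nu+l/2=\rho}\frac{\beta^N}{N}\,c_l(N).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] For fixed $g$ and $\beta$, all these points outside $\Sreg$ are poles, unless the Taylor series of $W$ lies in a countable union of proper algebraic subsets.
\item[(ii)] If no point $-\nu-l/2$ lies in $\Sreg$, then for given $g$ the residues at these points determine $\beta$ and the Taylor series of $W$.
\item[(iii)] If $g<-1/4$, the negative eigenvalues determine $g$, $\beta$ and the Taylor series of $W$, even when finitely many of them are discarded. If $W$ is real-analytic on $[0,\infty)$, they determine the operator.
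\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{rep}), a term $c\,z^{-\rho}$ in $\log F$ gives a simple pole at $-\rho$ with residue $c\rho\sin(\pi\rho)/\pi$. Expanding $\log(1-Y)=-\sum Y^N/N$ gives (\ref{res}), and $c_1(N)=0$. For imaginary $\nu$ this expansion is the Taylor series in $\xi$ used in Lemma \ref{laplace}. Note that $\rho\sin\pi\rho\ne0$ when $-\rho\notin\Sreg$.

(i) In the sum (\ref{res}), take the pair $(N,l)$ with the largest $l$. If $l\ge2$, then $c_l(N)$ equals $NA_l$ plus a polynomial in the earlier $A$'s, and no other term involves $A_l$. By (\ref{Al}), the residue is a non-constant polynomial in the $W_j$. If the largest $l$ is at most $1$, only the pair with $l=0$ contributes, and the residue is a nonzero constant.

(ii) For $\rho=\nu$ the sum equals $\beta$. For $\rho=\nu+l/2$ with $l\ge2$, it equals $\beta A_l$ plus terms involving only $\beta$ and the earlier $A$'s. So the $A_l$ are determined recursively, and (\ref{Al}) then gives the $W_j$.

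(iii) For $\Im s<0$, the difference $\zeta_--\zeta/(2i\sin\pi s)$ is holomorphic. Discarding finitely many eigenvalues changes $\zeta_-$ by an entire function. So the data determine the non-real poles of $\zeta$ and their residues. The pole nearest to $0$ on the negative imaginary axis is $-i\sigma$, which gives $g$. Now apply (ii).
\end{proof}

\subsection{The potential $g\,x^{-2}+x^2$}

We keep the assumptions of Theorem \ref{one}, take $W=x^2$, and put $\kappa=(1+\nu)/2$. As in \cite{FPW}, the decaying solution is $\psi=x^{1/2+\nu}e^{-x^2/2}U(\kappa+X,1+\nu,x^2)$, with $U$ Kummer's function. Its boundary value is
\[
[\psi]=\left(\frac{\Gamma(\nu)}{\Gamma(\kappa+X)},\;\frac{\Gamma(-\nu)}{\Gamma(1-\kappa+X)}\right).
\]
The numbers $-\lambda$ are therefore the zeros of the entire function of order one
\[
f(z)=\frac{1-Y}{\Gamma(1-\kappa+X)},\qquad Y=\beta\,\frac{\Gamma(1-\kappa+X)}{\Gamma(\kappa+X)} .
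\]
They are simple. Indeed, at a zero Green's formula makes $f'$ a nonzero multiple of $\int\psi^2dx$, and $\psi$ is a multiple of a real function.

Hadamard's theorem gives $\Tr(H_L+z)^{-2}=-\partial_z^2\log f$. So (\ref{rep}) holds with $f$ in place of $F$, and with a first term that is holomorphic for $\Re s<2$. By Stirling's series, the factor $1/\Gamma(1-\kappa+X)$ produces only a simple pole at $s=1$, with residue $1/4$. The same series gives
\begin{equation}\label{alpha}
Y\sim\beta X^{-\nu}\exp\Big(\sum_{m\ge1}\alpha_mX^{-2m}\Big),\qquad
\alpha_m=\frac{B_{2m+1}(\kappa)}{m(2m+1)},
\end{equation}
where the $B_j$ are the Bernoulli polynomials. In particular $\alpha_1=\nu(\nu^2-1)/24$.

Write $p_n(N)=c_{4n}(N)$ for the coefficient of $X^{-2n}$ in $\exp(N\sum\alpha_mX^{-2m})$. All the other poles of $\zeta$ are simple and lie in
\[
\Pi=\{-N\nu-2n:\ N\ge1,\ n\ge0\}\setminus\mathbb Z .
\]
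Their residues are given by (\ref{res}), now at every point of $\Pi$. For $1/2\le\nu<1$ this recovers the result of \cite{FPW}.

\begin{theorem}\label{osc}
Let $W=x^2$ and $\beta\ne0,\infty$.
\begin{enumerate}
\item[(i)] If $\nu\in(0,1)$ is irrational, every point of $\Pi$ is a pole.
\item[(ii)] If $\nu\in(0,1)$ is rational, all but finitely many points of $\Pi$ are poles. All of them are poles if $\beta$ is transcendental.
\item[(iii)] If $\nu=i\sigma$ with $\sigma$ transcendental, every point of $\Pi$ is a pole. For any $\sigma>0$, at most finitely many points fail to be poles for each fixed $N$, and likewise for each fixed $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\hat\alpha_m=(2m-1)!/(2\pi)^{2m}$ and $\hat\alpha_0=1$. For real $\nu$, the Fourier series of the Bernoulli polynomials gives
\[
\alpha_m=(-1)^{m+1}\frac2\pi\,\hat\alpha_m\sum_{j\ge1}\frac{\sin2\pi j\kappa}{j^{2m+1}} .
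\]
We have $|\sin2\pi j\kappa|\le j|\sin2\pi\kappa|$ and $\sum_{j\ge2}j^{-2m}<1$. So the sum has the sign of $\sin2\pi\kappa=-\sin\pi\nu<0$. Hence $(-1)^m\alpha_m>0$ for all $m$, and therefore
\begin{equation}\label{sign}
(-1)^np_n(N)>0\qquad(0<\nu<1).
\end{equation}
For irrational $\nu$, each point of $\Pi$ comes from a single pair $(N,n)$. This proves (i).

For complex $\kappa$ too, $(-1)^{m+1}\alpha_m/\hat\alpha_m\to(2/\pi)\sin2\pi\kappa$ \cite[\S24.11]{NIST}, and this limit is nonzero in all our cases. We now use the standard estimate for series with factorially growing coefficients \cite{Bender}. We have $\sum_{j=1}^{n-1}\hat\alpha_j\hat\alpha_{n-j}\le C\hat\alpha_n/n^2$. By induction, for $l\ge2$ the coefficient of $X^{-2n}$ in $(\sum\alpha_mX^{-2m})^l$ is at most $C^l\hat\alpha_n/n^2$ in modulus. Summing the exponential series, and enlarging $C$, gives
\begin{equation}\label{pn}
|p_n(N)-N\alpha_n|\le e^{CN}\hat\alpha_n/n^2\quad(n\ge1),\qquad |p_n(N)|\le e^{CN}\hat\alpha_n\quad(n\ge0).
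\end{equation}

For (ii), write $\nu/2=n_1/N_1$ in lowest terms. The pairs contributing to a point $-\rho$ are $(N_0+jN_1,\,n_0-jn_1)$ with $j\ge0$, where $1\le N_0\le N_1$. Also $n_0\to\infty$ as $\rho\to\infty$. By (\ref{pn}), the term $j=0$ of the sum in (\ref{res}) is $\beta^{N_0}\alpha_{n_0}(1+o(1))$. The other terms are bounded in total by $\sum_{j=1}^{n_0}K^j\hat\alpha_{n_0-j}$, where $K$ depends only on $\nu$ and $\beta$. For $1\le j<n_0$,
\[
\frac{\hat\alpha_{n_0-j}}{\hat\alpha_{n_0}}\le\frac{(2\pi)^{2j}}{(2n_0-1)\,(2j-1)!},
\]
and $K^{n_0}/\hat\alpha_{n_0}\to0$. So the other terms add up to $o(\hat\alpha_{n_0})$, and the residue is nonzero for large $\rho$. For every $\rho$, the sum is a polynomial in $\beta$ with rational coefficients, and it is nonzero by (\ref{sign}). This gives the last claim of (ii).

For (iii), the pair $(N,n)$ is again unique. The number $p_n(N)$ is a polynomial in $\nu$ with rational coefficients, which is nonzero by (\ref{sign}). So it cannot vanish at a transcendental $\nu$. For fixed $N$ it is nonzero for large $n$, by (\ref{pn}). For fixed $n$ it is a polynomial in $N$ with leading coefficient $\alpha_1^n/n!\ne0$.
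\end{proof}

The exceptions in (ii) do occur. For $g=0$ we have $\nu=1/2$ and $\alpha_1=-1/64$. The sum in (\ref{res}) at $\rho=5/2$ is then $\beta^5/5-\beta/64$. So the half-line oscillator with the Robin parameter $\beta=\pm(5/64)^{1/4}$ has no pole at $s=-5/2$.

For $g<-1/4$, the function $\zeta$ is regular at $s=0$, while $\zeta_-$ has residue $\sigma/2\pi$ there. Consequently $\eta=\zeta_+-\zeta_-$ has a simple pole at the origin with residue $-\sigma/\pi$, for every SAE.

\section{Conclusions}\label{s:con}

The $\zeta$-function of $-\Delta+g\,r^{-2}+W$ can be continued to the whole plane, apart from a discrete set, for every coupling and every self-adjoint extension. A strongly attractive coupling produces non-real singularities, but never a natural boundary. The only obstruction to meromorphy is a function in the domain with a logarithmic leading term.

On the half-line, the unusual poles of \cite{FPW} belong to the family $-N\nu-l/2$. This family is generically fully present outside $\Sreg$, it survives for imaginary $\nu$, and its residues encode the potential near the singular point.

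One case of Theorem \ref{osc} remains incomplete. For $W=x^2$ and algebraic $\sigma$, we have not excluded zeros of $p_n(N)$ with $N$ and $n$ both large. This concerns countably many values of $g$, and it does not affect Theorems \ref{main} and \ref{one}.

\appendix
\section*{Appendix: The reference extension}

We prove Proposition \ref{ref} by gluing an operator near the origin to an operator near infinity. Fix $r_0$ so large that, for $r\ge r_0-1$, $W$ is scalar and $g/r^2+W\ge1$.

\medskip\noindent\emph{Near the origin.}
We use the following result of Gil, Krainer and Mendoza \cite[Theorem 1.1 and Section 3]{GKM1}. Let $A$ be a second-order cone operator on a compact $D$-manifold, elliptic with parameter in a closed sector. Suppose that its domain is stationary, meaning that the associated domain of the model operator at the tip is dilation invariant. Suppose also that the model resolvent is $O(1/|z|)$ in the sector. Then $(A+z)^{-1}=O(1/|z|)$ for large $z$ in the sector. Moreover, for $2m>D$ the operator $(A+z)^{-m}$ is trace class, and for smooth $\chi$
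\begin{equation}\label{gkm}
\Tr\chi(A+z)^{-m}\sim\sum_{j\ge0}\sum_{l=0}^{l_j}c_{jl}\,z^{(D-j)/2-m}\log^lz .
\end{equation}

For $D\ge2$ we take a large flat torus with the origin blown up. For $D=1$ we take a long interval, with a Dirichlet condition at the far end. On it we choose a Schr\"odinger operator $A$ that equals $H$ for $r\le r_0+6$ and has a smooth potential elsewhere, and we impose $a=0$. The term $W$ is of relative order $r^2$, so it does not affect the associated model domain. That domain is given by $a=0$ and is dilation invariant. The model resolvent at the origin is $R_0(z)$, which is $O(1/|z|)$, and the Dirichlet end has the same properties. So (\ref{gkm}) applies.

\medskip\noindent\emph{Near infinity.}
Let $H_\infty=-\Delta+V$ on $\mathbb R^D$, where $V\ge1$ is smooth and equals $g/r^2+W$ for $r\ge r_0$. For $D=1$ we diagonalize $g$, extend the potential evenly, and treat each component separately. We have $V\asymp\langle x\rangle^p$ and $\partial^\alpha V=O(\langle x\rangle^{p-|\alpha|})$. Let $\chi$ be radial, equal to $1$ for $r\le r_0+2$ and to $0$ for $r\ge r_0+3$. For $D=1$, the function $1-\chi$ is taken to vanish on the negative axis.

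We claim that $Z(s)=\Tr(1-\chi)H_\infty^{-s}$ is meromorphic, with poles in $\Sreg$. By the Feynman--Kac formula,
\[
e^{-\tau H_\infty}(x,x)=(4\pi\tau)^{-D/2}\,\mathbb E\,e^{-\tau V(x)-\mathcal Y},\qquad
\mathcal Y=\tau\int_0^1\left[V(x+\sqrt{2\tau}\,\mathbf b(u))-V(x)\right]du,
\]
where $\mathbf b$ is a Brownian bridge. Let $0<\tau\le1$, $\varepsilon=\sqrt\tau/\langle x\rangle$ and $\ell=1+\max|\mathbf b|$. By Peetre's inequality, $\langle x+\sqrt{2\tau}\,\mathbf b\rangle/\langle x\rangle$ lies between $1/(C\ell)$ and $C\ell$.

It follows that the Taylor term, or remainder, of order $j$ in $\mathcal Y$ is $O(\tau V\varepsilon^j\ell^{C_j})$. Also, both $e^{-\tau V}$ and $e^{-\tau V-\mathcal Y}$ are at most $\exp(-\tau V/(C\ell^p))$. This exponential absorbs powers of $\tau V$ at the cost of powers of $\ell$, and $\ell$ has moments of all orders. The same bound gives $\Tr e^{-\tau H_\infty}=O(\tau^{-D/2-D/p})$.

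Expand $e^{-\mathcal Y}$ to order $J$. The odd orders have mean zero, and we find
\[
e^{-\tau H_\infty}(x,x)=\tau^{-D/2}\Big[e^{-\tau V}\sum_{2l<J}\;\sum_{j\le2l}\tau^{l+j}V_{lj}(x)+O(\varepsilon^J)\Big].
\]
Here $V_{lj}$ is a linear combination of products of $j$ derivatives of $V$, of total order $2l$. For $J>D$ the remainder is integrable in $x$. So, up to a function holomorphic for $\Re s>(D-J)/2$,
\[
Z(s)=\sum_{l,j}\frac{\Gamma(s+l+j-D/2)}{\Gamma(s)}\int(1-\chi)\,V_{lj}\,V^{D/2-s-l-j}\,dx .
\]
At infinity the integrand expands in the powers $r^{p(D/2-s-l)-2l-j'-(p+2)j''}$, with integers $j',j''\ge0$ and coefficients entire in $s$. The poles of the integrals, and those of the $\Gamma$-functions, therefore lie in $\Sreg$. This proves the claim.

\medskip\noindent\emph{Gluing.}
Let $\chi_1$ equal $1$ for $r\le r_0+4$ and $0$ for $r\ge r_0+5$. Let $\chi_2$ equal $0$ for $r\le r_0$ and $1$ for $r\ge r_0+1$. Put
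\[
\widetilde R(z)=\chi_1(A+z)^{-1}\chi+\chi_2(H_\infty+z)^{-1}(1-\chi).
\]
Then $(\Href+z)\widetilde R=1+S$, where
\[
S=[-\Delta,\chi_1](A+z)^{-1}\chi+[-\Delta,\chi_2](H_\infty+z)^{-1}(1-\chi).
\]
By (L), $S$ maps $L^2$ to functions supported in a fixed compact shell, with norm $O(|z|^{-\infty})$ into every Sobolev space. So its trace norm is $O(|z|^{-\infty})$.

Hence $\Href+z$ is onto for $z\in\cZ$. Its index is constant in $\cZ$. The index is zero for non-real $z$, because $\Href$ is a $d$-dimensional extension of a closed symmetric operator with deficiency indices $(d,d)$. So $R=\widetilde R(1+S)^{-1}$ exists and is $O(1/|z|)$.

Differentiating $R=\widetilde R-RS$ a total of $m-1$ times shows that $R^m$ is trace class for large $m$, and that
\[
\Tr R(z)^m=\Tr\chi(A+z)^{-m}+\Tr(1-\chi)(H_\infty+z)^{-m}+O(|z|^{-\infty}).
\]
Insert this in the integral of Proposition \ref{ref}. By (\ref{gkm}), the first term gives poles only at the points $(D-j)/2\in\Sreg$. The second gives $Z(s)$, up to a function holomorphic for $\Re s<m$. The third gives an entire function. \qed

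\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 55} (1977) 133.
\bibitem{Seeley} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. {\bf 10} (1967) 288.
\bibitem{FPW} H.~Falomir, P.~A.~G.~Pisani and A.~Wipf, \emph{Pole structure of the Hamiltonian $\zeta$-function for a singular potential}, J. Phys. A {\bf 35} (2002) 5427; arXiv:math-ph/0112019.
\bibitem{Mooers} E.~Mooers, \emph{Heat kernel asymptotics on manifolds with conic singularities}, J. Anal. Math. {\bf 78} (1999) 1.
\bibitem{KL} K.~Kirsten and P.~Loya, \emph{Spectral functions for the Schr\"odinger operator on $\mathbb R^+$ with a singular potential}, J. Math. Phys. {\bf 51} (2010) 053512.
\bibitem{FP} H.~Falomir and P.~A.~G.~Pisani, \emph{Krein's formula and heat-kernel expansion for some differential operators with a regular singularity}, arXiv:math-ph/0512057.
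\bibitem{KLP} K.~Kirsten, P.~Loya and J.~Park, \emph{Exotic expansions and pathological properties of $\zeta$-functions on conic manifolds}, J. Geom. Anal. {\bf 18} (2008) 835; arXiv:math/0511185.
\bibitem{FPS} G.~Fucci, M.~Piorkowski and J.~Stanfill, \emph{Complex analytic theory of Sturm--Liouville operators with Schatten $p$-class resolvents}, arXiv:2604.10115.
\bibitem{Case} K.~M.~Case, \emph{Singular potentials}, Phys. Rev. {\bf 80} (1950) 797.
\bibitem{GKM2} J.~B.~Gil, T.~Krainer and G.~A.~Mendoza, \emph{Dynamics on Grassmannians and resolvents of cone operators}, Anal. PDE {\bf 4} (2011) 115; arXiv:0907.0023.
\bibitem{Pliakis} D.~A.~Pliakis, \emph{Spectrally determined singularities in a potential with an inverse square initial term}, arXiv:1304.2588.
\bibitem{KS} P.~Kurasov and P.~Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. {\bf 61} (2020) 083501; arXiv:2004.05678.
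\bibitem{GKM1} J.~B.~Gil, T.~Krainer and G.~A.~Mendoza, \emph{Trace expansions for elliptic cone operators with stationary domains}, Trans. Amer. Math. Soc. {\bf 362} (2010) 6495; arXiv:0811.3776.
\bibitem{BDG} L.~Bruneau, J.~Derezi\'nski and V.~Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e {\bf 12} (2011) 547.
\bibitem{DR} J.~Derezi\'nski and S.~Richard, \emph{On Schr\"odinger operators with inverse square potentials on the half-line}, Ann. Henri Poincar\'e {\bf 18} (2017) 869.
\bibitem{CT} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34} (1973) 251.
\bibitem{HM} A.~Hassell and S.~Marshall, \emph{Eigenvalues of Schr\"odinger operators with potential asymptotically homogeneous of degree $-2$}, arXiv:math/0510617.
\bibitem{NIST} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
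\bibitem{Bender} E.~A.~Bender, \emph{An asymptotic expansion for the coefficients of some formal power series}, J. London Math. Soc. (2) {\bf 9} (1975) 451.
\end{thebibliography}

\end{document}
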